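\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\Ck}{{\mathcal C}}
\newcommand{\Bk}{{\mathcal B}}
\newcommand{\Ik}{{\mathcal I}}
\newcommand{\iii}{\mathbf{i}}
\newcommand{\jjj}{\mathbf{j}}
\newcommand{\kkk}{\mathbf{k}}
\newcommand{\ccc}{\mathbf{c}}
\newcommand{\e}{\varepsilon}
\newcommand{\ov}{\overline}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
Let $K=\bigcup_i S_i(K)$ be a self-similar set in $\R^d$, with similarity dimension $s$ and natural measure $\nu$. Bandt and Graf asserted in 1992 that if $\dim_H K=s$, then the pieces $S_i(K)$ meet in $\nu$-null sets. Their argument has a gap, and the assertion has remained open.

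We show that it is false for every $d\ge 2$. There are exponentially separated systems of homotheties of the plane for which $\dim_H K=\dim_H\nu=s$, and yet the pieces overlap in a set of positive $\nu$-measure and $\nu$-almost every point has continuum many codings. The measure of the overlap can be arbitrarily close to $1$, but it can never equal $1$.
\end{abstract}

\title[Overlaps of positive measure]{Self-similar sets with no dimension drop and overlaps of positive measure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Introduction}

\subsection{Background}

If $\Phi=\{S_i\}_{i\in\Ik}$ is a finite system of at least two contracting similarities of $\R^d$, with ratios $r_i$, its \emph{attractor} is the nonempty compact set $K=\bigcup_i S_i(K)$. Its \emph{similarity dimension} $s$ is defined by $\sum_i r_i^s=1$. The attractor is the image of the map
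\[
\Pi:\Ik^\N\to\R^d,\qquad \Pi(\iii)=\lim_{n\to\infty}S_{i_1}\circ\cdots\circ S_{i_n}(0),
\]
and the elements of $\Pi^{-1}(z)$ are the \emph{codings} of $z$. The \emph{natural measure} is $\nu=\eta\circ\Pi^{-1}$, where $\eta$ is the Bernoulli measure with weights $r_i^s$. We write $\dim_H\nu$ for the infimum of the Hausdorff dimensions of Borel sets of positive measure. One always has
\[
\dim_H\nu\le\dim_H K\le s .
\]

Under the open set condition these three numbers agree, and the \emph{critical set}
\[
\Ck=\bigcup_{i\ne j}S_i(K)\cap S_j(K)
\]
has $\nu$-measure zero \cite{Hutchinson}. The three numbers also agree for many systems that violate the open set condition. On the line this happens, when $s\le1$, under \emph{exponential separation} \cite{Hochman}. We use this term in its strong form: if all the maps have the same linear part, it means that there is $C>0$ such that
\begin{equation}\label{eq:ES}
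|S_u(0)-S_{u'}(0)|\ge e^{-Cn}\quad\text{for all } n\ge1 \text{ and all distinct } u,u'\in\Ik^n .
\end{equation}
Here $S_u=S_{u_1}\circ\cdots\circ S_{u_n}$. According to the recent preprints \cite{OpenAI,KittleKogler}, on the line with $s\le 1$ it is even enough to exclude exact overlaps. It is natural to ask whether an overlap that causes no loss of dimension must be negligible in measure.

\subsection{The problem of Bandt and Graf}

\begin{problem}\label{prob:BG}
Does $\dim_H K=s$ imply $\nu(\Ck)=0$?
\end{problem}

A positive answer was asserted by Bandt and Graf \cite{BandtGraf}, but Simon and Solomyak \cite{SimonSolomyak} pointed out a gap in the argument. The question was taken up again very recently by Simon and Xiao \cite[\S1.3]{SimonXiao}, whose account of its history we follow. The answer is positive if $K$ has positive $s$-dimensional packing measure, by work of Peres, Simon and Solomyak \cite{PeresSimonSolomyak}.

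The closest earlier results are those of Simon and Xiao, which are stated on the line. They prove that $\nu(\Ck)=0$ for almost every member of a transversal family with similarity dimensions bounded below $1$. They also show that the measures $\nu\circ S_i^{-1}$ are mutually singular whenever $\dim_H\nu=s$, and report that Feng and Wu found this independently. Mutual singularity does not decide Problem \ref{prob:BG}, because a typical point might have further codings inside an $\eta$-null set. In the other direction, Simon and Xiao use a lacunary series as a translation to obtain an exponentially separated system with $\dim_H\Ck=\dim_H K=s$. They leave open whether $\Ck$ can have positive measure.

\subsection{Results}

We answer Problem \ref{prob:BG} in the negative.

\begin{theorem}\label{thm:main}
There is a system of $97$ homotheties of $\R^2$ with ratio $1/16$ which satisfies \eqref{eq:ES} and has the following properties.

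{\bf (i)} $\dim_H K=\dim_H\nu=s=\log 97/\log 16$.

{\bf (ii)} $\nu(\Ck)>0$.

{\bf (iii)} $\nu$-almost every point has continuum many codings.
\end{theorem}

Embedding the plane in $\R^d$ gives a counterexample for every $d\ge2$. The overlap can carry almost all of the mass, and the dimension can be close to $1$.

\begin{theorem}\label{thm:large}
For every $\e>0$ there is a system of homotheties of $\R^2$ with a common ratio, satisfying \eqref{eq:ES}, such that
\[
\dim_H K=\dim_H\nu=s\in(1,1+\e)\qquad\text{and}\qquad \nu(\Ck)>1-\e .
\]
\end{theorem}

The bound on $\nu(\Ck)$ cannot be improved, because the assertion of Bandt and Graf is correct in the sense of Baire category. This fact is elementary and may well be known.

\begin{prop}\label{prop:category}
For any system of similarities of $\R^d$ with $\dim_H K=s$, the points with a unique coding form a dense $G_\delta$ subset of $K$, and $\nu(\Ck)<1$.
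\end{prop}

\begin{remark}
All our examples have $s>1$, and we do not decide Problem \ref{prob:BG} for systems on the line. These two restrictions are related. By Marstrand's projection theorem, a planar counterexample made of homotheties with $s\le1$ would project, in almost every direction, to a counterexample on the line.
\end{remark}

\subsection{The method}

The approach comes from the work of Jordan, Shmerkin and Solomyak \cite{JSS} on Bernoulli convolutions. They detect exceptional behavior at a point from the digit statistics of its expansions. They also test the projection of one symbolic measure at points drawn from \emph{another}, by averaging a mixed energy integral over a transversal family. We apply this idea to a $\nu$-typical point and a measure carried by atypical codings.

The maps in our systems are arranged in columns. The sizes of the columns are chosen so that, along a typical sequence of columns, the vertical construction is exactly critical: the logarithm of its total length performs a random walk with mean zero. For this reason no dimension is lost. The horizontal positions of the columns involve a lacunary series, as in the example of \cite{SimonXiao}. This lets us give a typical abscissa a second expansion, along which the walk grows at least like $n^{2/3}$. The gain is too small to affect any dimension, but it makes the mixed energy finite at the critical exponent. A second moment argument then shows that the typical point lies, with positive probability, on the vertical set built from the second expansion.

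Randomizing the translations goes back to Falconer \cite{Falconer88}. The passage from finite energy to positive hitting probability is classical; see Lyons \cite{Lyons} for trees.

\subsection{Notation}

The following symbols are used repeatedly.

\medskip
\begin{center}
\begin{tabular}{|c|c|}
\hline
Object & Notation\\
\hline
Infinite sequences of letters & $\iii,\jjj,\kkk$\\
Length of the common prefix of $\jjj$ and $\kkk$ & $|\jjj\wedge\kkk|$\\
Shift map & $\sigma$\\
The piece $S_u(K)$ & $K_u$\\
A column, and its number of letters & $c=(a,b)$, $m_c$\\
Infinite sequences of columns & $\ccc,\ccc',\ccc''$\\
Probability and mean over vertical translations & $\PP$, $\EE$\\
\hline
\end{tabular}
\end{center}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Proof of Theorems \ref{thm:main} and \ref{thm:large}}

\subsection{A family of planar systems}\label{subsec:family}

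Fix an integer $N\ge5$. The elements of
\[
\Bk=\{0,\ldots,N-1\}\times\{0,1\}
\]
will be called \emph{columns}. Let $(m_c)_{c\in\Bk}$ be positive integers with sum $m$, and assume that
\begin{gather}
\sum_{c\in\Bk}m_c\log(m_c/N)=0, \label{eq:critical}\\
m\le N^2, \label{eq:small}\\
m_{(1,0)}=1,\qquad m_{(1,1)}\ge2. \label{eq:gain}
\end{gather}
Let $\Ik$ be an alphabet with $m$ letters, of which $m_c$ are assigned to the column $c$. Put
\[
M=m^{16},\qquad t=\sum_{k=1}^\infty N^{-M^k}.
\]
For $v=(v_i)_{i\in\Ik}\in\R^{\Ik}$, let $\Phi_v$ consist of the maps
\[
S_i(x,y)=\frac1N\,(x+a+tb,\ y+v_i),\qquad\text{where $(a,b)$ is the column of $i$.}
\]
The similarity dimension is $s=\log m/\log N$. It lies in $(1,2]$ because $2N\le m\le N^2$. The measure $\eta$ is the uniform Bernoulli measure on $\Ik^\N$. We write $K_v,\nu_v,\Ck_v,\Pi_v$ for the objects associated with $\Phi_v$.

Both theorems will be deduced from the following statement about this family.

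\begin{theorem}\label{thm:family}
Assume \eqref{eq:critical}--\eqref{eq:gain}.

{\bf (i)} For Lebesgue almost every $v$, the system $\Phi_v$ satisfies \eqref{eq:ES}, and $\dim_H K_v=\dim_H\nu_v=s$.

{\bf (ii)} For $v$ in a set of positive Lebesgue measure, $\nu_v(\Ck_v)>0$ and $\nu_v$-almost every point has continuum many codings.
\end{theorem}

\subsection{Proof of the theorems}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:large} (assuming Theorem \ref{thm:family})]
Let $\rho\ge2$ be an integer, and put $r=\rho2^{\rho-1}$ and $N=2^r$. Give the column $(1,1)$ size $2^\rho N$. Among the columns other than $(1,1)$ and $(1,0)$, give $r/2$ size $2$ and another $r/2-2$ size $N$. Give the remaining $2N-r+1$ columns size $1$. Then \eqref{eq:gain} holds, and
\[
\sum_c m_c\log_2(m_c/N)=\rho2^\rho N-r(r-1)-r(2N-r+1)=0 .
\]
Since $2^\rho\le r$, we also have
\[
m=(2^\rho+r/2)N+1\le 2rN\le N^2 .
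\]
Thus Theorem \ref{thm:family} applies, and we may choose $v$ for which both of its conclusions hold. For $\rho=2$ we get $N=16$ and $m=97$, which proves Theorem \ref{thm:main}.

In general $1<s\le1+r^{-1}\log_2(2r)$, so $s<1+\e$ for large $\rho$. The iterated system $\{S_u\}_{u\in\Ik^n}$ has the same attractor, similarity dimension and natural measure as $\Phi_v$, and it satisfies \eqref{eq:ES}. Its critical set consists of the points with two $\Phi_v$-codings that differ among the first $n$ letters. As $n\to\infty$ these sets increase to a set of full measure. A large $n$ therefore gives Theorem \ref{thm:large}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Proof of Theorem \ref{thm:family}(i)}

\subsection{Columns and fibers}

Let $\iii\in\Ik^\N$ have column sequence $\ccc=(a_j,b_j)_{j\ge1}$. Then $\Pi_v(\iii)=(X(\ccc),Y_v(\iii))$, where
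\[
X(\ccc)=\sum_{j=1}^\infty(a_j+tb_j)N^{-j},\qquad Y_v(\iii)=\sum_{j=1}^\infty v_{i_j}N^{-j}.
\]
Under $\eta$ the columns are independent, with probabilities $p_c=m_c/m$. Denote their joint law by $\ov\eta$. Then $\eta=\int\eta_\ccc\,d\ov\eta(\ccc)$, where under $\eta_\ccc$ the letters are independent and the $j$-th letter is uniform in the column $c_j$. Define
\[
W_n(\ccc)=\sum_{j=1}^n\log(m_{c_j}/N),\qquad W_0=0 .
\]
For every $\ccc$ and every $n\ge0$,
\begin{equation}\label{eq:pairs}
(\eta_\ccc\times\eta_\ccc)\{(\jjj,\kkk):|\jjj\wedge\kkk|\ge n\}=\prod_{j=1}^n m_{c_j}^{-1}=N^{-n}e^{-W_n(\ccc)} .
\end{equation}
By \eqref{eq:critical}, under $\ov\eta$ the sequence $W_n$ is a random walk with bounded steps of mean zero. The law of the iterated logarithm gives
\begin{equation}\label{eq:walk}
W_n(\ccc)=O(n^{3/5})\quad\text{for $\ov\eta$-a.e. }\ccc .
\end{equation}
Condition \eqref{eq:critical} also determines the entropy of the columns:
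\begin{equation}\label{eq:entropy}
-\sum_c p_c\log p_c=\log m-\log N=(s-1)\log N .
\end{equation}

\subsection{Transversality}

From now on the $v_i$ are independent standard Gaussian variables. Their joint law $\PP$ has the same null sets as Lebesgue measure.

\begin{lemma}\label{lem:trans}
Let $\jjj\ne\kkk$ and $n=|\jjj\wedge\kkk|$.

{\bf (i)} The variable $Y_v(\jjj)-Y_v(\kkk)$ is a centered Gaussian with standard deviation between $N^{-n-1}$ and $2N^{-n-1}$.

{\bf (ii)} Suppose that $\jjj$ and $\kkk$ have the same column sequence, and that $i_1$ and $j_1$ lie in different columns. Then, for every $\delta>0$,
\[
\PP\bigl(|Y_v(\iii)-Y_v(\jjj)|<\delta,\ |Y_v(\iii)-Y_v(\kkk)|<\delta\bigr)\le 8N^{n+2}\delta^2 .
\]
\end{lemma}

\begin{proof}
Let $(e_i)$ be the standard basis of $\R^\Ik$. We can write
\[
U_2:=N^{n+1}\bigl(Y_v(\jjj)-Y_v(\kkk)\bigr)=\langle v,\beta+\beta'\rangle,
\]
where $\beta=e_{j_{n+1}}-e_{k_{n+1}}$ and $|\beta'|\le\sqrt2/(N-1)\le\sqrt2/4$. Hence $1\le|\beta+\beta'|\le2$, which proves (i).

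In the same way,
\[
U_1:=N\bigl(Y_v(\iii)-Y_v(\jjj)\bigr)=\langle v,\alpha+\alpha'\rangle,
\]
with $\alpha=e_{i_1}-e_{j_1}$ and $|\alpha'|\le\sqrt2/4$. The two letters in $\alpha$ lie in different columns, while the two letters in $\beta$ lie in the same column. Thus $\alpha\neq\pm\beta$, and so $|\langle\alpha,\beta\rangle|\le1$. It follows that both singular values of the matrix with rows $\alpha,\beta$ are at least $1$. The matrix with rows $\alpha',\beta'$ has norm at most $1/2$, so both singular values of the sum are at least $1/2$. The density of $(U_1,U_2)$ is therefore at most $2/\pi<1$.

The event in (ii) implies $|U_1|<N\delta$ and $|U_2|<2N^{n+1}\delta$. This rectangle has area $8N^{n+2}\delta^2$.
\end{proof}

\subsection{The horizontal projection}

We use the following case of Hochman's theorem \cite[Theorem 1.1]{Hochman}. Self-similar measures are exact dimensional \cite{FengHu}, so the dimension computed there is our $\dim_H$.

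\begin{theorem}[Hochman]\label{thm:Hochman}
Let $\mu$ be the self-similar measure on $\R$ with maps $x\mapsto\lambda x+h_c$ and positive weights $p_c$, where $0<\lambda<1$. If the maps satisfy \eqref{eq:ES}, then
\[
\dim_H\mu=\min\Bigl\{1,\ \frac{\sum_c p_c\log p_c}{\log\lambda}\Bigr\}.
\]
\end{theorem}

\begin{lemma}\label{lem:horizontal}
The measure $\ov\nu=\ov\eta\circ X^{-1}$ has dimension $s-1$.
\end{lemma}

\begin{proof}
By \eqref{eq:entropy} and Theorem \ref{thm:Hochman}, and since $s-1\le1$, it suffices to verify \eqref{eq:ES} for the maps $x\mapsto(x+a+tb)/N$.

Take two distinct words $(a_j,b_j)_{j\le n}$ and $(a'_j,b'_j)_{j\le n}$. The corresponding images of $0$ differ by $N^{-n}(p+qt)$, where
\[
p=\sum_{j=1}^n(a_j-a_j')N^{n-j},\qquad q=\sum_{j=1}^n(b_j-b_j')N^{n-j}.
\]
These integers are not both zero, and $|q|\le N^n/4$. If $q=0$, then $|p+qt|\ge1$.

Suppose $q\neq0$. Let $k\ge1$ be minimal with $M^k\ge n$, and put $Q_k=N^{M^k}$. The $k$-th partial sum $t_k$ of $t$ is a multiple of $1/Q_k$, and
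\[
1/Q_{k+1}\le t-t_k\le2/Q_{k+1}.
\]
If $p+qt_k=0$, then $|p+qt|\ge1/Q_{k+1}$. Otherwise, using $|q|\le Q_k/4$ and $Q_{k+1}\ge Q_k^2$,
\[
|p+qt|\ge\frac1{Q_k}-\frac{2|q|}{Q_{k+1}}\ge\frac1{2Q_k}\ge\frac1{Q_{k+1}} .
\]
Since $M^{k+1}\le M^2n$, we have $|p+qt|\ge N^{-M^2n}$ in every case.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:family}(i)]
Let $u,u'\in\Ik^n$ be distinct. Append the same infinite tail to both words and apply Lemma \ref{lem:trans}(i). We find that $S_u(0)\ne S_{u'}(0)$ almost surely, and that
\[
\PP\bigl(|S_u(0)-S_{u'}(0)|<N^{-n}m^{-3n}\bigr)\le m^{-3n}.
\]
There are fewer than $m^{2n}$ such pairs. By the Borel--Cantelli lemma, \eqref{eq:ES} holds almost surely.

Next let $0<\gamma<1$, and let $\ccc$ satisfy \eqref{eq:walk}. By \eqref{eq:pairs}, the diagonal is $\eta_\ccc\times\eta_\ccc$-null. Lemma \ref{lem:trans}(i) and \eqref{eq:pairs} give
\[
\EE\iint\frac{d\eta_\ccc(\jjj)\,d\eta_\ccc(\kkk)}{|Y_v(\jjj)-Y_v(\kkk)|^{\gamma}}
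\le C(\gamma,N)\sum_{n=0}^\infty N^{(\gamma-1)n}e^{-W_n(\ccc)}<\infty .
\]
Let $\gamma\nearrow1$ along a sequence. By Fubini's theorem, for almost every $v$ the measure $\eta_\ccc\circ Y_v^{-1}$ has dimension $1$ for $\ov\eta$-a.e.\ $\ccc$.

Fix such a $v$, and a Borel set $E$ with $\nu_v(E)>0$. Writing $E_x=\{y:(x,y)\in E\}$, we have
\[
\nu_v(E)=\int(\eta_\ccc\circ Y_v^{-1})(E_{X(\ccc)})\,d\ov\eta(\ccc).
\]
Hence the set $A=\{x:\dim_H E_x=1\}$ has positive outer $\ov\nu$-measure, and $\dim_H A\ge s-1$ by Lemma \ref{lem:horizontal}. Marstrand's slicing inequality \cite[Corollary 7.12]{FalconerBook} states that if $\dim_H E_x\ge\gamma$ for all $x\in A$, then $\dim_H E\ge\gamma+\dim_H A$. Thus $\dim_H E\ge s$. This shows that $\dim_H\nu_v\ge s$, and the inequalities $\dim_H\nu_v\le\dim_H K_v\le s$ always hold.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

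\section{Proof of Theorem \ref{thm:family}(ii)}

\subsection{A second expansion of a typical abscissa}

\begin{prop}\label{prop:second}
There is a Borel map $\ccc\mapsto\ccc'$, from $\{\ccc:c_1=(1,0)\}$ to $\Bk^\N$, such that for $\ov\eta$-almost every $\ccc$ in its domain,
\[
c_1'\ne c_1,\qquad X(\ccc')=X(\ccc),\qquad W_n(\ccc')\ge n^{2/3}\ \text{ for all large } n .
\]
\end{prop}

Replacing $(1,0)$ by $(1,1)$ at position $j$ increases $W_n$ for $n\ge j$, but it also adds $tN^{-j}$ to $X$. To compensate we must subtract $1$ from the digit $a$ at each position $j+M^k$. We make the replacement only where the early subtractions are harmless. The later ones are then too sparse to cancel the gain.

\begin{proof}
\emph{Step 1: choosing the positions.} For $j\ge1$ let
\[
F_j=\{j\}\cup\{j+M^k:\ k\ge1,\ M^k\le j^2\}.
\]
Then $F_1=\{1\}$ and $\#F_j\le1+2\log j/\log M$. Since $M=m^{16}$,
\begin{equation}\label{eq:cost}
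m^{-\#F_j}\ge m^{-1}j^{-1/8}.
\end{equation}
Define $J\subset\N$ inductively: $j\in J$ if and only if $F_j$ is disjoint from $F_{j'}$ for all $j'\in J$ with $j'<j$. In particular $1\in J$. Put $E_n=\{0\}\cup\{M^k:k\ge1,\ M^k\le n^2\}$. Every $j\le n$ belongs to $(J\cap[1,n])+E_n-E_n$, so
\begin{equation}\label{eq:J}
\#(J\cap[1,n])\ge n/(\#E_n)^2,\qquad\text{where } \#E_n=O(\log n).
\end{equation}

Let $D=D(\ccc)$ be the set of $j\in J$ such that $c_p=(1,0)$ for all $p\in F_j$. The events $\{j\in D\}$, $j\in J$, are independent under $\ov\eta$. By \eqref{eq:gain} they have probabilities $m^{-\#F_j}$. By \eqref{eq:cost} and \eqref{eq:J}, the mean of $\#(D\cap[1,n])$ exceeds $2n^{3/4}$ for large $n$. Chernoff's inequality and the Borel--Cantelli lemma show that, almost surely,
\begin{equation}\label{eq:D}
\#(D\cap[1,n])\ge n^{3/4}\quad\text{for all large } n .
\end{equation}

Put $L=L(n)=\lceil n^{1/20}\rceil$. The events $\{a_q\ge2\}$ are independent and have the same positive probability. Another application of the Borel--Cantelli lemma shows that, almost surely, for all large $n$,
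\begin{equation}\label{eq:runs}
\text{for each } p\le n \text{ there is } q\in(p,p+L] \text{ with } a_q\ge2 .
\end{equation}

\emph{Step 2: defining $\ccc'$.} Let $c_1=(1,0)$, so that $1\in D$. Define $\ccc''=(a''_p,b''_p)_{p\ge1}$ by
\[
c''_p=\begin{cases}
(1,1)&\text{if } p\in D,\\
(0,0)&\text{if } p\in F_j\setminus\{j\}\text{ for some } j\in D,\\
c_p&\text{otherwise.}
\end{cases}
\]
This is unambiguous because the sets $F_j$, $j\in J$, are disjoint. Only entries equal to $(1,0)$ have been changed. Hence \eqref{eq:gain} gives
\begin{equation}\label{eq:W2}
W_n(\ccc'')\ge W_n(\ccc)+\#(D\cap[1,n])\log2 .
\end{equation}
Call a pair $(j,k)$ \emph{late} if $j\in D$, $k\ge1$ and $M^k>j^2$. Then
\[
X(\ccc'')-X(\ccc)=\sum_{j\in D}N^{-j}\Bigl(t-\sum_{k\ge1:\,M^k\le j^2}N^{-M^k}\Bigr)
=\sum_{q=1}^\infty r_qN^{-q}=:R,
\]
where $r_q$ is the number of late pairs with $j+M^k=q$. We have $r_q\le q$. Also $r_q>0$ for infinitely many $q$, since every pair $(1,k)$ is late.

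Let $A''=\sum_p a''_pN^{-p}$. Since $a_1''=1$ and $0<R\le t/(N-1)<1/N$, the number $A''-R$ lies in $(0,1)$. Let $(a'_p)_{p\ge1}$ be its usual base $N$ digits, and put $c'_p=(a'_p,b''_p)$. The map $\ccc\mapsto\ccc'$ is Borel, and
\[
X(\ccc')=X(\ccc'')-R=X(\ccc).
\]
Moreover $c_1'\ne c_1$, because $b_1''=1$ while $b_1=0$.

\emph{Step 3: estimating the effect of $R$.} Suppose that $\ccc$ satisfies \eqref{eq:walk}, \eqref{eq:D} and \eqref{eq:runs}, and let $n$ be large. We claim that if $p\le n$ and $r_q=0$ for all $q\in[p,p+2L]$, then $a'_p=a''_p$.

For such $p$ we have
\[
N^{p-1}(A''-R)\equiv\xi-\theta\pmod1,
\]
where
\[
\xi=\sum_{q\ge p}a_q''N^{p-1-q},\qquad \theta=\sum_{q>p+2L}r_qN^{p-1-q}.
\]
The position $q$ supplied by \eqref{eq:runs} was not changed in passing from $\ccc$ to $\ccc''$. Therefore
\[
\frac{a_p''}{N}+N^{-L-1}\le\xi\le\frac{a_p''+1}{N}.
\]
Since $r_q\le q$ and $n$ is large,
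\[
0<\theta\le(n+2L+1)N^{-2L-1}<N^{-L-1}.
\]
Thus $a_p''/N<\xi-\theta<(a_p''+1)/N$, which proves the claim.

A late pair with $j+M^k\le2n$ has $j^2<M^k\le2n$. There are at most $\sqrt{2n}\log(2n)$ such pairs. By the claim,
\[
\#\{p\le n:c_p'\ne c_p''\}\le(2L+1)\sqrt{2n}\,\log(2n)=O(n^{3/5}).
\]
Changing one column changes $W_n$ by at most $\log m$. Combining this with \eqref{eq:W2}, \eqref{eq:D} and \eqref{eq:walk}, we obtain
\[
W_n(\ccc')\ge n^{3/4}\log2-O(n^{3/5})\ge n^{2/3}
\]
for all large $n$.
\end{proof}

\subsection{The mixed energy at the critical exponent}

We now test the measure $\eta_{\ccc'}$ at a point coded by a sequence $\iii$ outside its support. For a finite measure $\mu$ on $\Ik^\N$, write $\|\mu\|$ for its total mass and put
\[
I(\mu)=\iint\bigl(1+|\jjj\wedge\kkk|\bigr)\,d\mu(\jjj)\,d\mu(\kkk).
\]
Then $\|\mu\|^2\le I(\mu)$. The kernel is infinite on the diagonal, so $I(\mu)<\infty$ implies that $\mu$ has no atoms. It is also an increasing limit of continuous functions, so $I$ is lower semicontinuous under weak convergence.

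\begin{prop}\label{prop:hit}
Let $\iii\in\Ik^\N$ and $\ccc'\in\Bk^\N$. Suppose that $i_1$ is not in the column $c_1'$, and that
\[
B:=8N^2\sum_{n=0}^\infty(n+1)e^{-W_n(\ccc')}<\infty .
\]
Then there is a set $\Omega(\iii,\ccc')\subset\R^\Ik$, of $\PP$-measure at least $1/(72B)$, with the following property. For each $v\in\Omega(\iii,\ccc')$ there are continuum many $\jjj$ with column sequence $\ccc'$ such that $Y_v(\jjj)=Y_v(\iii)$. The condition $v\in\Omega(\iii,\ccc')$ is jointly Borel in $(v,\iii,\ccc')$.
\end{prop}

\begin{proof}
For $0<\delta\le1$, consider the random measure
\[
\mu_\delta=\delta^{-1}\,\eta_{\ccc'}\big|_{\{\jjj:\ |Y_v(\jjj)-Y_v(\iii)|<\delta\}} .
\]
For each $\jjj$ with column sequence $\ccc'$, Lemma \ref{lem:trans}(i) shows that $Y_v(\jjj)-Y_v(\iii)$ is a centered Gaussian with standard deviation at most $1$. It therefore lies in $(-\delta,\delta)$ with probability at least $\delta/3$. Hence
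\[
\EE\|\mu_\delta\|\ge1/3 .
\]
Since $B<\infty$, the diagonal is $\eta_{\ccc'}\times\eta_{\ccc'}$-null by \eqref{eq:pairs}. Lemma \ref{lem:trans}(ii) and \eqref{eq:pairs} now give
\[
\EE\|\mu_\delta\|^2\le\EE I(\mu_\delta)
\le\sum_{n=0}^\infty(n+1)\cdot8N^{n+2}\cdot N^{-n}e^{-W_n(\ccc')}=B .
\]
By the Paley--Zygmund inequality, $\PP(\|\mu_\delta\|\ge1/6)\ge1/(36B)$. By Markov's inequality, $\PP(I(\mu_\delta)>72B^2)\le1/(72B)$. So the event
\[
\Omega_\delta=\bigl\{v:\ \|\mu_\delta\|\ge1/6,\ \ I(\mu_\delta)\le72B^2\bigr\}
\]
has probability at least $1/(72B)$.

Let $\Omega(\iii,\ccc')$ be the set of $v$ that belong to $\Omega_{1/q}$ for infinitely many $q\in\N$. This set has probability at least $1/(72B)$, and its definition is jointly Borel. Fix $v$ in it. The corresponding measures $\mu_{1/q}$ have bounded mass and live on a compact space. A subsequence therefore converges weakly to a measure $\mu$ with $\|\mu\|\ge1/6$ and $I(\mu)\le72B^2$.

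By continuity of $Y_v$, the measure $\mu$ is carried by the compact set of all $\jjj$ with column sequence $\ccc'$ and $Y_v(\jjj)=Y_v(\iii)$. As $\mu$ is nonzero and has no atoms, this set is uncountable. An uncountable compact metric space has the cardinality of the continuum.
\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Theorem \ref{thm:family}(ii)]
Let $\Sigma$ be the Borel set of all $\iii$ whose column sequence $\ccc$ starts with $(1,0)$ and satisfies the conclusions of Proposition \ref{prop:second}. Then $\eta(\Sigma)=1/m$. For each $\iii\in\Sigma$, Proposition \ref{prop:hit} applies to $(\iii,\ccc')$, since $\sum_n(n+1)\exp(-n^{2/3})<\infty$. Put
\[
G_v=\{\iii\in\Sigma:\ v\in\Omega(\iii,\ccc')\}.
\]
By Fubini's theorem,
\[
\EE\,\eta(G_v)=\int_\Sigma\PP\bigl(\Omega(\iii,\ccc')\bigr)\,d\eta(\iii)>0 .
\]
Hence $\eta(G_v)>0$ for $v$ in a set of positive Lebesgue measure. Fix such a $v$.

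Let $\iii\in G_v$. Since $X(\ccc')=X(\ccc)$, each sequence $\jjj$ provided by Proposition \ref{prop:hit} is a coding of $\Pi_v(\iii)$. It has $j_1\ne i_1$, because $c_1'\ne c_1$. Thus $\Pi_v(G_v)\subset\Ck_v$, and
\[
\nu_v(\Ck_v)\ge\eta(G_v)>0 .
\]
Finally, $\eta$ is ergodic, so for $\eta$-a.e.\ $\iii$ there is $n$ with $\sigma^n\iii\in G_v$. Prefixing $i_1\ldots i_n$ to the codings of $\Pi_v(\sigma^n\iii)$ gives continuum many codings of $\Pi_v(\iii)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Proof of Proposition \ref{prop:category}}

We return to a general system of similarities with $\dim_H K=s$. The argument uses lexicographically least codings, which are the analogue of lazy $\beta$-expansions.

\begin{lemma}\label{lem:nocover}
There is no nonempty word $u$ and letter $j\ne u_1$ such that $K_u\subset K_j$.
\end{lemma}

\begin{proof}
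Suppose that there are such $u$ and $j$, and order the alphabet so that $j<u_1$. The codings of a point $z\in K$ form a compact set, so there is a lexicographically least one, say $\iii$. If $\sigma^n\iii$ began with $u$, then $\Pi(\sigma^n\iii)$ would lie in $K_j$. The point $z$ would then have a coding beginning with $i_1\ldots i_nj$, which is smaller than $\iii$. Thus $u$ does not occur in $\iii$.

It follows that $K$ is contained in the attractor of the maps $S_w$, where $w\neq u$ has the same length as $u$. This system has similarity dimension less than $s$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:category}]
Let $w\ne w'$ be words of length $n$. Suppose that the closed set $K_w\cap K_{w'}$ has nonempty interior in $K$. Then it contains a piece $K_u$, where the length of $u$ is a positive multiple of $n$. The first $n$ letters of $u$ form a word different from at least one of $w,w'$. This contradicts Lemma \ref{lem:nocover}, applied to the $n$-th iterate of the system.

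The points with more than one coding thus form a countable union of closed nowhere dense subsets of $K$. The first assertion follows from Baire's theorem. In particular $\Ck$ is a proper closed subset of $K$. Since the support of $\nu$ is $K$, we get $\nu(\Ck)<1$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{thebibliography}{99}

\bibitem{BandtGraf} C. Bandt and S. Graf, \emph{Self-similar sets 7. A characterization of self-similar fractals with positive Hausdorff measure}, Proc. Amer. Math. Soc. \textbf{114} (1992), 995--1001.

\bibitem{Falconer88} K. J. Falconer, \emph{The Hausdorff dimension of self-affine fractals}, Math. Proc. Cambridge Philos. Soc. \textbf{103} (1988), 339--350.

\bibitem{FalconerBook} K. J. Falconer, \emph{Fractal Geometry: Mathematical Foundations and Applications}, 2nd ed., Wiley, 2003.

\bibitem{FengHu} D.-J. Feng and H. Hu, \emph{Dimension theory of iterated function systems}, Comm. Pure Appl. Math. \textbf{62} (2009), 1435--1500.

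\bibitem{Hochman} M. Hochman, \emph{On self-similar sets with overlaps and inverse theorems for entropy}, Ann. of Math. (2) \textbf{180} (2014), 773--822.

\bibitem{Hutchinson} J. E. Hutchinson, \emph{Fractals and self-similarity}, Indiana Univ. Math. J. \textbf{30} (1981), 713--747.

\bibitem{JSS} T. Jordan, P. Shmerkin and B. Solomyak, \emph{Multifractal structure of Bernoulli convolutions}, Math. Proc. Cambridge Philos. Soc. \textbf{151} (2011), 521--539.

\bibitem{KittleKogler} S. Kittle and C. Kogler, \emph{The exact overlaps conjecture for self-similar measures on the real line}, preprint (2026), arXiv:2610.10511.

\bibitem{Lyons} R. Lyons, \emph{Random walks, capacity and percolation on trees}, Ann. Probab. \textbf{20} (1992), 2043--2088.

\bibitem{OpenAI} OpenAI, \emph{The entropy-rate dimension formula for self-similar measures on the line}, preprint (2026), github.com/openai/math.

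\bibitem{PeresSimonSolomyak} Y. Peres, K. Simon and B. Solomyak, \emph{Self-similar sets of zero Hausdorff measure and positive packing measure}, Israel J. Math. \textbf{117} (2000), 353--379.

\bibitem{SimonSolomyak} K. Simon and B. Solomyak, \emph{Visibility for self-similar sets of dimension one in the plane}, Real Anal. Exchange \textbf{32} (2006/07), 67--78.

\bibitem{SimonXiao} K. Simon and J.-C. Xiao, \emph{Coding multiplicity in self-similar sets on the line}, preprint (2026), arXiv:2610.18392.

\end{thebibliography}

\end{document}
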